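\documentclass[aps,showpacs]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Li}{\mathrm{Li}}

\begin{document}

\title{Heat Capacity of an Interacting Trapped Bose Gas from Global Variables:\\ the Rounding of the $\lambda$ Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The heat capacity of a trapped Bose gas can be extracted from its density profile through the global pressure parameter $\Pi$ and volume parameter $\V$. The existing technique replaces the internal energy by $3\Pi\V$, and the role of interactions near the transition has been described only by approximate models. In this work we treat both points from the many-body Hamiltonian, in the thermodynamic limit and with proven error bounds. We give a corrected energy formula that needs neither the scattering length $a$ nor a separation of the cloud into two components. We then obtain the heat capacity of the dilute gas in closed form, uniformly through the transition. With $\lambda_0$ the thermal wavelength at the ideal critical temperature $T_0$, the ideal-gas jump becomes a universal crossover of width $2.25\,(a/\lambda_0)^{2/3}T_0$. As $a/\lambda_0\to0$, the peak lies $0.205\,(a/\lambda_0)^{1/4}T_0$ below $T_0$ and is lowered by $17.7\,(a/\lambda_0)^{1/4}Nk_B$. Finally, we show that the measured signal has no jump as a function of atom number, whatever the strength of the repulsion.
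\end{abstract}

\maketitle

\section{Introduction}

The $\lambda$-shaped heat capacity of liquid helium is the classic thermal signature of a superfluid transition. An ideal Bose gas in a harmonic trap has a similar signature. Its heat capacity grows to $10.8\,Nk_B$ and drops by $6.6\,Nk_B$ at Bose-Einstein condensation (BEC)~\cite{Bagnato}. Real atoms interact, and one would like to know what is left of this jump.

The energy of a trapped Bose gas has been measured by releasing the cloud~\cite{Ensher} and by giving it a known amount of energy~\cite{Ruddell}. Shiozaki \textit{et al.}~\cite{Shiozaki} obtained the heat capacity from density profiles alone, using the global variables of Refs.~\cite{Romero,Sandoval}. They neglected a condensate term in the energy, compared their data with an ideal gas, and left the rounding of the peak by interactions as an open problem. This rounding appears in mean-field calculations~\cite{Giorgini,Minguzzi}. Reyes-Ayala \textit{et al.}~\cite{Reyes} argued, from a heuristic equation of state, that the trap moves the critical singularities to derivatives of the response functions.

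The controlled results that we know of concern the free energy and the one-body density matrix. The free energy of the uniform dilute gas is known to first order in $a$~\cite{Seiringer,Yin}, and trapped gases have been treated in the Gross-Pitaevskii and mean-field limits~\cite{DSY,DS}. These results do not determine the heat capacity near the transition, where their remainders cannot be differentiated (see the remarks in Ref.~\cite{Nam}).

Here we overcome this difficulty by using a property of the harmonic trap: the global pressure is a fractional integral of the uniform one, so its derivatives can be controlled. We first introduce the corrected technique and state the results. We then derive them from the Hamiltonian, and close with a discussion of their range of validity.

\section{Global Variables and the Interacting Heat Capacity}

We set $\hbar=k_B=1$ and consider $N$ bosons in the canonical ensemble, with
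\begin{equation}
H=\sum_{i}\Big[-\frac{\nabla_i^2}{2m}+V_{\rm ext}(\vec r_i)\Big]+\sum_{i<j}v(\vec r_i-\vec r_j),
\qquad V_{\rm ext}(\vec r)=\frac m2\sum_{l=1}^3\omega_l^2r_l^2 .
\end{equation}
The potential $v\ge0$ is radial, twice continuously differentiable and of finite range, with $v(0)>0$ and scattering length $a$. It need not be weak. The \textit{volume parameter} and the \textit{pressure parameter} are~\cite{Romero,Sandoval}
\begin{equation}\label{eq:Pi}
\V=\frac1{\omega_1\omega_2\omega_3},\qquad
\Pi=\frac{2}{3\V}\Big\langle\sum_iV_{\rm ext}(\vec r_i)\Big\rangle ,
\end{equation}
so $\Pi$ is a second moment of the density profile. We always take the thermodynamic limit first: $N\to\infty$ and all $\omega_l\to0$, with $v$, $T$ and $\rho=N/\V$ fixed.

The ideal gas condenses at $T_0=[\rho/\zeta(3)]^{1/3}$. We write
\begin{equation}
t=\frac T{T_0},\qquad \tau=\max(1-t^3,0),\qquad
c_0=\frac{12\zeta(4)}{\zeta(3)}\approx10.80,\qquad
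\gamma=\frac{\zeta(2)}{\zeta(3)} .
\end{equation}
Its heat capacity per atom is $c_0t^3$ for $t<1$. For $t\ge1$ it is
\begin{equation}\label{eq:ideal}
c_{\rm id}=12\frac{\Li_4(z)}{\Li_3(z)}-9\frac{\Li_3(z)}{\Li_2(z)},\qquad \Li_3(z)=\frac{\zeta(3)}{t^3},
\end{equation}
where $\Li_s(z)=\sum_{j\ge1}z^j/j^s$. The jump is $9/\gamma\approx6.58$.

Reference~\cite{Shiozaki} estimates the internal energy $U$ by $3\Pi\V$. We propose instead
\begin{equation}\label{eq:Ustar}
U^*=3\Pi\V-\frac{\tau}{2+5t^3}\,\big[\Pi-\zeta(4)T^4\big]\V ,
\end{equation}
which uses the same measured quantities $N$, $T$, $\V$ and $\Pi$. Three heat capacities per atom will be compared, all at fixed $N$ and $\V$:
\begin{equation}
c=\frac1N\frac{\partial U}{\partial T},\qquad
c^*=\frac1N\frac{\partial U^*}{\partial T},\qquad
\tilde c=\frac{3\V}N\frac{\partial\Pi}{\partial T}.
\end{equation}
The last two are right derivatives, which we show exist at every $T$. We make no smoothness assumption on $U$, so the true heat capacity $c$ is understood as the measure $dU/N$. At resolution $h$ it is $c_h(t)=[U(t+h)-U(t-h)]/(2hNT_0)$.

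The interaction is measured by $\epsilon=a/\lambda_T$, with $\lambda_T=(2\pi/mT)^{1/2}$. Thus $\epsilon=\epsilon_0\sqrt t$, where $\epsilon_0=a/\lambda_0$. The usual scaling parameter~\cite{Giorgini} is
\begin{equation}\label{eq:eta}
\eta=\Big[\tfrac{15}{4}\sqrt\pi\,\zeta(3)\,\epsilon_0\Big]^{2/5}.
\end{equation}
To first order in $\eta$, mean-field theory adds $\frac17\eta\,\tau^{2/5}(5+16t^3)$ to $U/NT_0$~\cite{Dalfovo}. The derivative of this term diverges at $T_0$, so it cannot describe the rounding. For $t\le1$ we define $f\ge0$ by
\begin{equation}\label{eq:f}
f+\gamma\eta\,t^2f^{2/5}=1-t^3 .
\end{equation}
This is the equation of Naraschewski and Stamper-Kurn for the condensate fraction of the semi-ideal model~\cite{NSK}. Here it is only a definition, and we do not assume that model or the existence of a condensate. We also set
\begin{equation}\label{eq:chi}
\bar x=\frac{\eta f^{2/5}}{t},\qquad
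\chi=\Big[\gamma t^3+\frac{5t}{2\eta}f^{3/5}\Big]^{-1},\qquad
R=\bar x\,\big(f+\sqrt{\bar x}\big),
\end{equation}
with $R=0$ for $t\ge1$. The function $\chi$ is of order $\eta$ at fixed $t<1$ and reaches $1/\gamma$ at $t=1$. The function $R$ decreases with $t$.

We can now state the results. Fix $0<t_1<1<t_2$ and let $\epsilon_0\to0$, by lowering $\rho$ at fixed $v$. There is a universal $\kappa>0$ such that, with $\delta=\epsilon_0^\kappa$, statements \textit{(i)}--\textit{(iv)} hold uniformly for $t_1\le t\le t_2$. Constants denoted by $K$ or implied by $O(\cdot)$ depend only on $v$, $t_1$ and $t_2$.

\textit{(i) Energy.} One has $R=O(\eta)$ and
\begin{equation}\label{eq:energy}
\frac{U^*-U}{NT_0}=O(\epsilon_0+\delta R),\qquad
\frac{3\Pi\V-U}{NT_0}=\eta\Big[\frac{\tau^{7/5}}7+O(\delta)\Big].
\end{equation}
The error of $3\Pi\V$ is therefore of the same order as the interaction energy, and Eq.~(\ref{eq:Ustar}) removes it at that order.

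\textit{(ii) Heat capacity.} For $t<1$,
\begin{align}
c^*&=c_0t^3+\big[3t^3(5-8t^3)+O(\delta)\big]\chi, \label{eq:main}\\
\tilde c&=c_0t^3+\big[\tfrac92t^3(3-5t^3)+O(\delta)\big]\chi. \label{eq:old}
\end{align}
The true heat capacity obeys Eq.~(\ref{eq:main}), with $\delta^{1/2}$ in place of $\delta$, when both sides are averaged over any interval $[t,t']\subset[t_1,1]$ of length at least $\delta^{1/2}[\tau(t)+\epsilon_0^{2/3}]$. For $t\ge1$ one has $c^*=\tilde c=c_{\rm id}+O(\delta\eta)$, and the same holds for $c$ on average over intervals of length at least $\epsilon_0^{1/2}$.

\textit{(iii) Rounding.} Let $t=1-s\Delta$, with $\Delta=\frac13(\gamma\eta)^{5/3}\approx2.25\,\epsilon_0^{2/3}$. Then $c$, $c^*$ and $\tilde c$ converge to
\begin{equation}\label{eq:cross}
\mathcal C(s)=c_0-\frac{9/\gamma}{1+\frac52y^{3/2}},\qquad y+y^{5/2}=\max(s,0).
\end{equation}
On bounded intervals of $s$ the convergence is uniform for $c^*$, for $\tilde c$, and for $c_h$ with $\epsilon_0\ll h\ll\Delta$. For $c$ itself, without any smoothing, $\int|c-\mathcal C|\,ds\to0$ in the sense of total variation.

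\textit{(iv) Peak.} Let $\tau_*=(54\eta/25c_0)^{5/8}$. For $c^*$, for $\tilde c$, and for $c_h$ with $\eta\le h\ll\tau_*$, the supremum $c_{\max}$ and its position $t_{\max}$ satisfy
\begin{equation}\label{eq:peak}
1-t_{\max}\sim\tfrac13\tau_*\approx0.205\,\epsilon_0^{1/4},\qquad
c_0-c_{\max}\sim\tfrac83c_0\tau_*\approx17.7\,\epsilon_0^{1/4},
\end{equation}
where $\sim$ means that the ratio tends to one.

\textit{(v) Absence of a jump.} This statement does not require diluteness. At every $T>0$, $\tilde c$ is continuous in $\rho$. It is also jointly continuous at every $(\rho,T)$ with $T$ outside a countable set that does not depend on $\rho$.

\section{Microscopic Derivation, Results and Discussion}

\textit{Global equation of state.} For our potentials the pressure $p(\mu,T)$ and the free energy density of the uniform gas exist and are finite. They are Legendre transforms of each other, and they are the same for Dirichlet, Neumann and periodic boundary conditions~\cite{Ruelle,Robinson}. With $x=\mu/T$ we write
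\begin{equation}
p=\frac{T}{\lambda_T^3}\,\phi(x,\epsilon),\qquad n=\partial_x\phi,\qquad w=-D\phi,\qquad D=\epsilon\,\partial_\epsilon .
\end{equation}
The function $p/T$ is jointly convex in $x$ and $\beta=1/T$. Hence $\phi$ is locally Lipschitz, and $n$ and $w$ exist everywhere as right derivatives.

In the trap one has~\cite{Marchioro,Sandoval}
\begin{equation}\label{eq:F}
\lim\frac F\V=\sup_\mu\Big[\mu\rho-\frac1\V\int p\big(\mu-V_{\rm ext}(\vec r),T\big)\,d^3r\Big].
\end{equation}
This is exact in the limit. To see it, cut space into cubes of fixed side. A lower bound on $F$ follows from imposing Neumann conditions, dropping the interaction between cubes, and using $Z_N\le e^{-xN}\Xi$, where $\Xi$ is the grand partition function. An upper bound follows from Dirichlet cubes, separated by the range of $v$ and filled with the local density $\partial_\mu p$. The bounds agree when the side is sent to infinity after $\omega_l\to0$.

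The integral term in Eq.~(\ref{eq:F}) equals $T^4P(x,\epsilon)$, where
\begin{equation}
P=I^{3/2}\phi,\qquad I^{q}g(x)=\frac1{\Gamma(q)}\int_0^\infty u^{q-1}g(x-u)\,du .
\end{equation}
With primes denoting derivatives in $x$,
\begin{equation}\label{eq:frac}
P'=I^{1/2}\phi,\qquad P''=I^{1/2}n,\qquad
W\equiv-DP=I^{3/2}w,\qquad W'=I^{1/2}w .
\end{equation}
Related identities for integrated density profiles are used in Refs.~\cite{Ho,Reyes}. Differentiation under the integral is allowed because $\phi$, $n$ and $w$ are locally bounded and are $O(e^x)$ as $x\to-\infty$. The decay follows from Eq.~(\ref{eq:normal}) below and from $n(x)\le\phi(x+1)$. The same equation gives $\phi>0$, so $n>0$ by convexity and $P''>0$.

The supremum in Eq.~(\ref{eq:F}) is thus attained at a unique $x$, where
\begin{equation}\label{eq:eos}
P'=\frac{\zeta(3)}{t^3},\qquad \Pi=T^4P,\qquad \frac U\V=T^4\Big(3P-\frac W2\Big).
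\end{equation}
For the second relation, note that $F$ is concave in a factor $b$ multiplying $V_{\rm ext}$, under which $P\to b^{-3/2}P$. For the third, note that $\beta F$ is concave in $\beta$. In both cases the derivatives converge wherever the limit is differentiable. At the countably many temperatures where this may fail, we define $U$ by right continuity. The third relation is a form of the virial theorem~\cite{Werner}.

By convexity, $n(x,\epsilon')\to n(x,\epsilon)$ for almost every $x$ as $\epsilon'\to\epsilon$. Moreover, $I^{1/2}$ maps locally bounded, exponentially decaying functions to functions that are locally H\"older continuous with exponent $1/2$. So $P''$ is jointly continuous in $(x,\epsilon)$. Taking difference quotients in the first relation of Eq.~(\ref{eq:eos}), we find the right derivatives
\begin{equation}\label{eq:exact}
t\frac{dx}{dt}=-\frac{3P'-W'/2}{P''},\qquad
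\tilde c=\frac{12P-\frac32W}{P'}-3\,\frac{3P'-W'/2}{P''}.
\end{equation}

This already proves \textit{(v)}. All functions in Eq.~(\ref{eq:exact}) are continuous in $x$, and $x$ is continuous in $(\rho,T)$. For each integer $j$, the function $\int_{-j}^j\beta p\,dx$ is convex in $\beta$ and has countably many kinks. If $T$ is not a kink for any $j$, the left and right values of $w$ agree for almost every $x$. Then $w$ is continuous in $\epsilon$ at those $x$, and $W$ and $W'$ are jointly continuous by the argument used for $P''$.

\textit{The uniform gas at $x\le0$.} In units with $T=\lambda_T=1$ the potential is $v_\epsilon(\vec r)=\epsilon^{-2}v_1(\vec r/\epsilon)$, with a fixed function $v_1$. Therefore $\|D^jv_\epsilon\|_1\le K\epsilon$ for $j=0,1,2$.

For $x<0$ and any nonnegative potential, the pair density is bounded pointwise by that of the ideal gas at the same $x$~\cite{Ginibre}. Indeed, its Feynman-Kac representation contains two open paths in a gas of closed loops, and discarding every interaction that involves the open paths only increases it. In a Dirichlet box this gives the bound $2\,\Li_{3/2}(e^x)^2\le Ke^{2x}$.

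The first derivative of $\ln\Xi$ with respect to a parameter of the potential is minus the expectation of the differentiated potential. The second derivative is minus the expectation of the twice differentiated potential, plus a nonnegative fluctuation term. We apply this to a coupling constant running from $0$ to $1$, and to $\ln\epsilon$. Passing to infinite volume, we obtain for all $\epsilon>0$
\begin{equation}\label{eq:normal}
0\le\Li_{5/2}(e^x)-\phi\le K\epsilon e^{2x},\qquad
|w|\le K\epsilon e^{2x},\qquad Dw\le K\epsilon e^{2x}\qquad(x\le0).
\end{equation}
Inequalities for $Dw$ are meant in the sense of distributions.

\textit{The uniform gas at $x\ge0$.} From now on $\epsilon$ is small and comparable to $\epsilon_0$. Let $\mathcal F(\varrho)$ be the free energy density at density $\varrho$ in the same units, and let $\varrho_c=\zeta(3/2)$. Since $v\ge0$, we have $\mathcal F\ge-\zeta(5/2)$ for all $\varrho$. We use three published theorems.

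(A) There is a universal $\alpha>0$ such that, for $\varrho\ge\varrho_c$~\cite{Seiringer},
\begin{equation*}
\mathcal F(\varrho)\ge-\zeta(5/2)+\epsilon\big[2\varrho^2-(\varrho-\varrho_c)^2\big]\big[1-K(\epsilon\varrho^{1/3})^\alpha\big].
\end{equation*}

(B) For small $\epsilon^3\varrho$, the ground state energy density obeys $e(\varrho)\le\epsilon\varrho^2(1+K\epsilon\varrho^{1/3})$~\cite{LSY}.

(C) Displace finitely many bosonic modes by independent, circularly symmetric complex Gaussian amplitudes of variances $\nu_k$. For any input state with finite mean particle number, the entropy of the averaged output is at least that obtained from the vacuum~\cite{GHG}. The latter is the entropy of the thermal state with occupations $\nu_k$.

We choose $\kappa=\min(\alpha/3,1/100)$ and claim that
\begin{equation}\label{eq:cond}
\phi=\zeta(5/2)+\frac{x^2}{4\epsilon}+O\Big(\epsilon+x+\delta^2\frac{x^2}\epsilon\Big)\qquad(0\le x\le1).
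\end{equation}
For the upper bound, write $\phi=\sup_\varrho[x\varrho-\mathcal F(\varrho)]$. By (A), $\mathcal F\ge-\zeta(5/2)+(1-K\delta^2)\epsilon\varrho^2$ for $\varrho_c\le\varrho\le2/\epsilon$. The concave function $x\varrho-\mathcal F$ vanishes at $\varrho=0$ and is negative at $2/\epsilon$, so larger densities do not contribute. Densities below $\varrho_c$ give at most $\zeta(5/2)+\varrho_cx$. The remaining ones give at most $\zeta(5/2)+x^2/[4\epsilon(1-K\delta^2)]$.

For the lower bound we use a trial state in a periodic box of volume $\Lambda$. Let $\Psi$ be an $M$-particle state built from a finite set of plane waves with kinetic energies $e_k$. Apply the displacements of (C) to these modes, with $\nu_k=(e^{e_k}/z-1)^{-1}$ and $0<z<1$. Let $\bar\nu=\sum_k\nu_k/\Lambda$. The particle number increases by $\sum_k\nu_k$ and the kinetic energy by $\sum_ke_k\nu_k$.

The Gaussian average also adds direct and exchange terms to the interaction energy, between $\Psi$ and the noise and within the noise. By the Cauchy-Schwarz inequality each exchange term is at most the direct one. The interaction energy thus increases by at most $\|v_\epsilon\|_1(2M\bar\nu+\Lambda\bar\nu^2)$. The Gibbs variational principle, (C) and $x\ge\ln z$ give
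\begin{equation*}
\ln\Xi\ge xM-\langle\Psi|H|\Psi\rangle-\sum_k\ln(1-ze^{-e_k})-\|v_\epsilon\|_1(2M\bar\nu+\Lambda\bar\nu^2).
\end{equation*}
Let the set of modes exhaust all plane waves while $\Psi$ approaches the ground state. Then let $\Lambda\to\infty$ with $M/\Lambda\to\varrho$, and finally $z\to1$. The result is
\begin{equation*}
\phi\ge\zeta(5/2)+x\varrho-e(\varrho)-K\epsilon(\varrho+1).
\end{equation*}
Taking $\varrho=x/2\epsilon$ and using (B) completes the proof of Eq.~(\ref{eq:cond}).

\textit{First derivatives.} Suppose that $g$ is convex, and that $|g-g_0|\le E$ and $|g_0''|\le B$ within a distance $\ell$ of a point. Comparing difference quotients gives $|g'-g_0'|\le2E/\ell+B\ell/2$ at that point.

We apply this in $x$. For $x\le-\epsilon$ we use Eq.~(\ref{eq:normal}), the bound $\Li_{1/2}(e^x)\le Ke^x(1+|x|^{-1/2})$, and $\ell=\frac12[\epsilon\min(|x|,1)]^{1/2}$. For $x\ge\epsilon/\delta^2$ we use Eq.~(\ref{eq:cond}) and $\ell=\delta x$. In between we use that $n$ is increasing. This gives
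\begin{equation}\label{eq:n}
n=\begin{cases}
\Li_{3/2}(e^x)+O\big(\epsilon^{1/2}e^x(1+|x|^{-1/2})\big), & x\le-\epsilon,\\
O(\delta^{-2}), & -\epsilon\le x\le\epsilon/\delta^2,\\
(x/2\epsilon)\,[1+O(\delta)], & \epsilon/\delta^2\le x\le\delta^2 .
\end{cases}
\end{equation}

Next we apply it to the convex function $\beta\mapsto\beta^{-3/2}\phi(x,\epsilon\beta^{-1/2})$ at $\beta=1$, where the derivative is $(w-3\phi)/2$. For $0\le x\le\delta^2$ the remainder in Eq.~(\ref{eq:cond}) is $O(\delta^2(1+x^2/\epsilon))$. With $\ell=\delta$ we obtain the first of the relations
\begin{equation}\label{eq:w}
w=\frac{x^2}{4\epsilon}+O\Big(\delta+\delta\frac{x^2}\epsilon\Big),\qquad
Dw\le K\Big(1+\frac{x^2}\epsilon\Big)\qquad(0\le x\le\delta^2).
\end{equation}
The second holds because, by the same convexity, $\epsilon^5(3\phi-w)$ increases with $\epsilon$. This means $Dw\le15\phi-8w$.

\textit{Integration over the trap.} Let $x_+=\max(x,0)$ and define
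\begin{equation}
Q(x)=I^{1/2}\Big[\frac{x_+^2}{4\epsilon}\Big]=\frac{4x_+^{5/2}}{15\sqrt\pi\,\epsilon},\qquad
P_0=I^{3/2}\big[\Li_{5/2}(e^{\min(x,0)})\big].
\end{equation}
Then $P_0=\Li_4(e^x)$ for $x\le0$, and $P_0''$ is H\"older continuous with exponent $1/2$. Inserting Eqs.~(\ref{eq:normal})--(\ref{eq:w}) into Eq.~(\ref{eq:frac}), we find for $x\le\delta^2$
\begin{equation}\label{eq:global}
\begin{aligned}
P&=P_0+\tfrac27xQ+O(\epsilon+x_+^{5/2}+\delta xQ),\\
P'&=P_0'+Q+O(\epsilon+x_+^{3/2}+\delta Q),\\
P''&=P_0''+Q'+O(\delta\eta+\delta Q'),\\
W&=\tfrac27xQ+O(\epsilon+\delta x_+^{3/2}+\delta xQ),\\
W'&=Q+O(\epsilon+\delta x_+^{1/2}+\delta Q).
\end{aligned}
\end{equation}
In $P''$, the first range of Eq.~(\ref{eq:n}) contributes an error $O(\epsilon^{1/2}|\ln\epsilon|)$ and the second $O(\epsilon^{1/2}\delta^{-3})$. Both are $O(\delta\eta)$ because $\kappa\le1/100$. The second range is where the critical fluctuations are expected. Only a crude bound on the density was needed there.

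We now solve $P'=\zeta(3)/t^3$. Consider first $t\ge1$, with $z$ as in Eq.~(\ref{eq:ideal}). Evaluating $P'$ at $\ln z\pm K\epsilon$ for large $K$ shows that $x=\ln z+O(\epsilon)$. Then $P=\Li_4(z)+O(\epsilon)$, $P''=\Li_2(z)+O(\delta\eta)$, $W=O(\epsilon)$ and $W'=O(\epsilon^{1/2})$. Equations~(\ref{eq:eos}) and (\ref{eq:exact}) give \textit{(i)} and \textit{(ii)} in this range.

For $t<1$, set $L(x)=\zeta(2)x+Q(x)$. Equation~(\ref{eq:global}) gives
\begin{equation*}
P'=\zeta(3)+L(x)[1+O(\delta)]+O(\epsilon)\qquad(|x|\le\delta^2).
\end{equation*}
Equations~(\ref{eq:eta})--(\ref{eq:chi}) say that $Q(\bar x)=\zeta(3)f/t^3$ and $L(\bar x)=\zeta(3)(t^{-3}-1)$. Also $\bar x=O(\eta)\ll\delta^2$. The function $L$ is convex, with $L(0)=0$ and $L'\ge\zeta(2)$. Evaluating $P'$ at $\bar x(1\pm K\delta)\pm K\epsilon$ therefore yields
\begin{equation}
x=\bar x\,[1+O(\delta)]+O(\epsilon).
\end{equation}
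Treating $\bar x\ge\epsilon/\delta$ and $\bar x<\epsilon/\delta$ separately, we get $Q(x)=Q(\bar x)[1+O(\delta)]+O(\epsilon)$ and $L'(x)=L'(\bar x)[1+O(\delta)]$.

The definitions also give $\tau=f+\gamma t^3\bar x$ and $\bar x=\chi(\frac52f+\gamma t^3\bar x)$. Hence
\begin{equation}\label{eq:ident}
\tau\chi\le\bar x\le\tfrac52\tau\chi,\qquad
\bar x=\big[\tfrac52\tau+O(\delta)\big]\chi,\qquad
\frac1\chi\le\gamma+\frac{5\tau^{3/5}}{2\eta}.
\end{equation}
In particular $\chi\ge\eta/K$. Dividing Eq.~(\ref{eq:global}) by $P'=\zeta(3)/t^3$, we obtain
\begin{equation}\label{eq:ratios}
\begin{aligned}
A\equiv\frac{P-\zeta(4)}{P'}&=\frac{2+5t^3}7\,\bar x+O(\epsilon+\delta\bar x), &\qquad
\frac W{P'}&=\frac27\bar xf+O(\epsilon+\delta R),\\
\frac{P'}{P''}&=\chi\,[1+O(\delta)], &
\frac{W'}{P'}&=\tau+O(\delta).
\end{aligned}
\end{equation}

\textit{Energy and heat capacity.} By Eq.~(\ref{eq:eos}), $(3\Pi\V-U)/NT=W/2P'$. Since $t\bar xf=\eta f^{7/5}$ and $f=\tau+O(\eta)$, the second relation in Eq.~(\ref{eq:energy}) follows. For the first,
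\begin{equation*}
\frac{U^*-U}{NT}=\frac W{2P'}-\frac{\tau A}{2+5t^3}=\frac{\bar x(f-\tau)}7+O(\epsilon+\delta R),
\end{equation*}
and $\bar x(\tau-f)=\gamma t^3\bar x^2=O(\delta R)$. This proves \textit{(i)}.

Inserting Eq.~(\ref{eq:ratios}) into Eq.~(\ref{eq:exact}) gives
\begin{equation*}
\tilde c=c_0t^3+(3+9t^3)\,\bar x-\tfrac32(5+t^3)\,\chi+O(\delta\chi).
\end{equation*}
With Eq.~(\ref{eq:ident}) this is Eq.~(\ref{eq:old}). Differentiating Eq.~(\ref{eq:Ustar}) gives the exact relation
\begin{equation}\label{eq:convert}
c^*-c_0t^3=\frac{5+16t^3}{3(2+5t^3)}\,(\tilde c-c_0t^3)+\frac{21t^3}{(2+5t^3)^2}\,A .
\end{equation}
Up to $O(\delta\chi)$, its right side equals
\begin{equation*}
\frac{3t^3\chi}{2(2+5t^3)}\big[(5+16t^3)(3-5t^3)+5(1-t^3)\big]=3t^3(5-8t^3)\,\chi ,
\end{equation*}
which is Eq.~(\ref{eq:main}).

For the true heat capacity, \textit{(i)} gives $\int_t^{t'}(c-c^*)=O(\epsilon_0+\delta R(t))$. By Eq.~(\ref{eq:ident}), $R\le K\tau\chi$ and $(\tau+\epsilon_0^{2/3})\chi\ge\epsilon_0^{2/3}/K$. This error is therefore at most $K\delta(\tau+\epsilon_0^{2/3})\chi$, evaluated at $t$. Since $f$ decreases, $\chi\ge\chi(t)/K$ on $[t,1]$. For the intervals allowed in \textit{(ii)} the error is thus $O(\delta^{1/2}\int_t^{t'}\chi)$, as claimed.

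Near $T_0$ the averaging can be removed. We show that the total variation of $U-3\Pi\V$ obeys
\begin{equation}\label{eq:TV}
\int_t^{t_2}|c-\tilde c|\le K\big[\epsilon_0+R(t)\big].
\end{equation}
Since $U-3\Pi\V=-\V T^4W/2$, it suffices to bound $W$ and its variation. Equations~(\ref{eq:normal}) and (\ref{eq:w}) bound both $|W|$ and $DW$ from above by $K(\epsilon+x_+^{3/2}+xQ)$. On $[t,t_2]$ this is at most $K[\epsilon_0+R(t)]$.

As the temperature rises, $\ln\epsilon$ increases by a bounded amount. By Eq.~(\ref{eq:exact}) and $W'<6P'$, $x$ decreases monotonically over a bounded range. The changes of $x$ contribute at most $K\int(\epsilon_0+x_+^{1/2}+x_+^{5/2}/\epsilon_0)\,dx\le K[\epsilon_0+R(t)]$ to the variation of $W$. So the sum of all increases of $W$ obeys the required bound. The sum of its decreases exceeds that by at most $2\sup|W|$, which proves Eq.~(\ref{eq:TV}).

\textit{Rounding and peak.} Put $f=(\gamma\eta)^{5/3}y^{5/2}$. Equations~(\ref{eq:f}) and (\ref{eq:chi}) become
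\begin{equation*}
t^2y+y^{5/2}=\frac{\tau}{3\Delta},\qquad \frac1\chi=\gamma\Big(t^3+\frac52t\,y^{3/2}\Big).
\end{equation*}
For bounded $s>0$ we have $t\to1$ and $\tau/3\Delta\to s$. Both brackets in Eqs.~(\ref{eq:main}) and (\ref{eq:old}) tend to $-9$, which gives Eq.~(\ref{eq:cross}) for $c^*$ and $\tilde c$. For $s\le0$ it follows from $c_{\rm id}(1)=c_0-9/\gamma$. In this window $\bar x$ and $f$ are $O(\epsilon_0^{2/3})$, so $R=O(\epsilon_0)$. The statement for $c_h$ follows from \textit{(i)}. Equation~(\ref{eq:TV}) gives $\int|c-\tilde c|\,ds=O(\epsilon_0^{1/3})$, which completes \textit{(iii)}.

For the peak, note that $\Li_4\le\Li_3$ and $\Li_3/\Li_2\ge1/\gamma$. Hence $c_{\rm id}\le12-9/\gamma<5.5$, and the range $t\ge1$ can be discarded. For $t<1$ both brackets are $-9+O(\tau+\delta)$, and $\tau\chi\le\bar x=O(\eta)$. Thus
\begin{equation}
c_0-c^*=c_0\tau+9\chi\,[1+O(\delta)]+O(\eta),
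\end{equation}
and likewise for $\tilde c$. Write $\tau=\sigma\tau_*$ and note that $\eta\ll\tau_*$. The last inequality in Eq.~(\ref{eq:ident}) gives, uniformly in $\sigma$,
\begin{equation}\label{eq:sigma}
\frac{c_0-c^*}{c_0\tau_*}\ge\sigma+\frac53\,\frac{1-o(1)}{\sigma^{3/5}+o(1)}-o(1).
\end{equation}
On compact subsets of $\sigma>0$, Eq.~(\ref{eq:f}) gives $f/\tau\to1$, so the left side converges to $\sigma+\frac53\sigma^{-3/5}$. This function has its only minimum, $8/3$, at $\sigma=1$. Equation~(\ref{eq:sigma}) excludes small and large $\sigma$. This proves Eq.~(\ref{eq:peak}) for $c^*$ and $\tilde c$.

Finally, $R\le K(\eta\tau^{7/5}+\eta^{3/2}\tau^{3/5})\le K\eta(\tau+\tau_*)$. For $\eta\le h\ll\tau_*$, statement \textit{(i)} shows that $c_h$ differs from the average of $c^*$ over $[t-h,t+h]$ by $O(\delta(\tau+\tau_*))$. Over that interval $\sigma$ changes by $o(1)$. The same argument then applies to $c_h$, and \textit{(iv)} is proved.

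\textit{Discussion.} At fixed $t<1$, Eq.~(\ref{eq:main}) reduces to the derivative of the mean-field energy of Ref.~\cite{Dalfovo}. Unlike that derivative, it remains valid up to $T_0$, where it joins the normal branch. The rounding width $\epsilon_0^{2/3}$ and the peak displacement $\epsilon_0^{1/4}$ are both parametrically larger than the mean-field shift of the critical temperature, which is of order $\epsilon_0$~\cite{Dalfovo}. The maximum of the heat capacity should therefore not be used to measure that shift.

The results also show where the technique of Ref.~\cite{Shiozaki} is reliable. It gives the correct crossover function and peak law, but it misses part of the interaction effect at lower temperatures. For instance, the correction to the ideal curve changes sign at $t^3=5/8$, while $\tilde c$ places this point at $t^3=3/5$. Equation~(\ref{eq:convert}), with $A=[\Pi-\zeta(4)T^4]\V/NT$, corrects existing $\Pi$ versus $T$ data without any new measurement.

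There are several limitations. Statements \textit{(i)}--\textit{(iv)} are asymptotic, and the exponent $\kappa$ inherited from (A) is very small. For the $^{87}$Rb samples of Ref.~\cite{Shiozaki}, with $a\approx5.3$~nm, one has $\epsilon_0\approx0.015$--$0.018$, $\eta\approx0.42$--$0.46$ and $\Delta\approx0.13$--$0.16$. This suggests that the rounding is wide enough to be resolved. However, higher orders matter at such $\eta$, and Eq.~(\ref{eq:peak}) in particular is not quantitative there. A test of the exponents calls for a smaller scattering length and a large atom number. Our derivation does not cover finite-$N$ corrections, hard cores or attractive wells. It also excludes $T\lesssim\mu$, where phonons matter and Eq.~(\ref{eq:Ustar}) should not be used to obtain the heat capacity.

\section{Conclusions}

We have derived the heat capacity of a dilute, harmonically trapped Bose gas across its transition from the many-body Hamiltonian. The corrected energy formula, Eq.~(\ref{eq:Ustar}), recovers the leading interaction effect from the global variables alone. The ideal-gas jump is replaced by the universal curve of Eq.~(\ref{eq:cross}), whose width scales as $(a/\lambda_0)^{2/3}$. The peak is lowered and displaced by amounts that scale as $(a/\lambda_0)^{1/4}$, with explicit coefficients. The interplay of this rounding with finite atom number, and a controlled treatment of the limit $T\to0$, are left for future work.

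\end{document}
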